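\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\def\O{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\newcommand{\ov}{\overline}

\begin{document}
\title[Projective ideals in group algebras]
{Group algebras of one-relator and three-manifold groups:
projective ideals and their classical limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projective modules over the group algebra of a free group are free,
whatever the division ring of coefficients. We prove the converse for
all one-relator groups, compact $3$-manifold groups and limit groups.
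Over any field that is not algebraic over a finite field, we decide
whether all finitely generated projective modules are free for knot
groups, for torsion-free Kleinian groups, and for torsion-free
one-relator groups whose relator is outside the commutator subgroup.
The non-free modules are stably free ideals. We detect them by passing
to a classical limit and comparing the limit with its bidual, as Berest
and Wilson did for ideals of differential operators.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group and $\Delta$ a division ring. We call the group
algebra $\Delta G$ \emph{projective-free} if all its finitely generated
projective modules are free. This holds for every $\Delta$ when $G$ is
free, by theorems of Cohn and Lewin (see \cite{C}, \cite{L1}, and
\cite{Ba} for integer coefficients). When $\Delta$ is a field it holds
for free abelian groups \cite{Sw}, and hence for their free products
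\cite{Be}. Serre's problem for groups asks when else it holds.
$K$-theory is of little help here, because for the torsion-free groups
we have in mind the projective modules are known or expected to be
stably free.

Non-free examples go back to Dunwoody's work on the trefoil group
\cite{Du}, \cite{BD}. Artamonov \cite{A} treated solvable groups;
further examples were found by Lewin \cite{L2}, Stafford \cite{St} and
Harlander and Jensen \cite{HJ}, and Nicholson \cite{N} obtained modules
of higher rank over free products of trefoil groups. As far as we know,
these results all depend in the end on a solvable group or a Noetherian
ring, so they do not reach a general one-relator group, or a hyperbolic
$3$-manifold group with no solvable quotients. For hyperbolic groups the
known results in characteristic zero point the other way: Avramidi and
Delzant \cite{AD} show that ideals with few generators are free when the
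injectivity radius is large.

Our first theorem says that in three large classes of groups the theorem
of Cohn and Lewin characterizes the free ones. Let $\HH$ be the algebra
of Hamilton quaternions over $\Q$, and set
$\HH(t):=\HH\otimes_{\Q}\Q(t)$.

\begin{theorem}\label{T1}
Let $G$ be a finitely generated one-relator group, the fundamental group
of a compact $3$-manifold, or a limit group. The following are
equivalent.\\
{\rm (i)} $G$ is free.\\
{\rm (ii)} $\Delta G$ is projective-free for every division ring $\Delta$.\\
{\rm (iii)} $\Delta G$ is projective-free for $\Delta=\HH(t)$.
\end{theorem}

For $G=\Z^2$ the failure of (iii) is the phenomenon discovered by
Ojanguren and Sridharan \cite{OS}. With commutative coefficients this
example disappears, and the answer changes accordingly.

\begin{theorem}\label{T2}
Let $K$ be a field that is not algebraic over a finite field.\\
{\rm (i)} Let $G=F/\langle\!\langle r\rangle\!\rangle$ be torsion-free,
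where $F$ is free of finite rank and $r\notin[F,F]$. Then $KG$ is
projective-free if and only if $G$ is free.\\
{\rm (ii)} Let $G$ be the group of a knot in $S^3$. Then $KG$ is
projective-free if and only if the knot is trivial.\\
{\rm (iii)} Let $G$ be a finitely generated torsion-free discrete
subgroup of $\mathrm{PSL}_2(\C)$. Then $KG$ is projective-free if and
only if $G$ is a free product of copies of $\Z$ and $\Z^2$.
\end{theorem}

Sylvester domains are projective-free, and free group algebras are
Sylvester domains \cite{DS}. So in cases (i) and (ii) we also learn that
$KG$ is a Sylvester domain only when $G$ is free. For free-by-cyclic
groups, Henneke and L\'opez-\'Alvarez \cite{HL} had reduced this
question to the freeness of stably free modules.

Both theorems come from one statement, in which nothing is assumed about
the position of the subgroup $H$ in $G$.

\begin{theorem}\label{T3}
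Let $G$ be a group such that $kG$ is a domain for every division ring
$k$, and let $K$ be as in Theorem~\ref{T2}. Suppose that $G$ has a
finitely generated subgroup $H$ such that one of the following holds.\\
{\rm (a)} $H$ is a non-free one-relator group, and $\Delta=\HH(t)$.\\
{\rm (b)} $H=F/\langle\!\langle r\rangle\!\rangle$ is not free,
$r\notin[F,F]$, and $\Delta=K$.\\
{\rm (c)} $H$ is the group of a closed orientable surface of genus at
least $2$, and $\Delta=K$.\\
Then there are an integer $N\geq2$ and left ideals $P_1,P_2,\dots$ of
$\Delta G$ with
$$
P_j\oplus\Delta G\,\cong\,(\Delta G)^N ,
$$
such that every nonzero homomorphism $P_j\to\Delta G$ is injective and
none is surjective. In particular the $P_j$ are indecomposable and not
free. They are pairwise non-isomorphic, even after twisting by
automorphisms of $G$.
\end{theorem}

The hypothesis on zero divisors is known for all the torsion-free groups
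in Theorems~\ref{T1} and~\ref{T2}, though it fails for some torsion-free
groups \cite{OA}.

The idea of the proof is taken from the paper \cite{BW} of Berest and
Wilson. There $K$-theory determines an ideal $M$ in the ring of
differential operators on a curve only up to stable isomorphism. To see
more, they pass to the classical limit $\gr M$. This is in general no
longer projective, and its codimension in its bidual is an invariant of
$M$. We filter $\Delta G$ by a valuation on the coefficients instead of
by order of operators, and we build projective modules whose limit is an
ideal such as the augmentation ideal of $H$. \emph{If $H$ has one end,
the bidual of this ideal is the whole group algebra.} Thus a module of
any rank can behave like a module of rank one, and a free module cannot
have such a limit.

Some of the other ingredients also have a history. Our simplest modules
are defined by unimodular rows of the kind used in \cite{OS} and
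\cite{St}. The comparison of lattices in Proposition~\ref{lat} is
modelled on the uniqueness of stable limits of vector bundles \cite{La}.
The rank one matrix in case (c) is suggested by the equation defining
the Calogero--Moser spaces \cite{W}.

Section~\ref{limsec} describes the classical limit. In
Section~\ref{pairsec} we show that a suitable deformation of a single
relation produces a non-free projective ideal, and we attach a numerical
invariant to it. The deformations are constructed in
Section~\ref{conssec}, and Section~\ref{proofsec} completes the proofs.
Two standard facts are proved in the appendices.

We should say what is left undecided. The method needs a nontrivial
valuation on the coefficients, so it says nothing about $\Z G$ or about
finite fields. Also, a one-relator group with $r\in[F,F]$ is covered by
Theorem~\ref{T1}, but over a commutative field we can treat it only when
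it has a subgroup of type (b) or (c).

\subsection*{Notation}
Modules are left modules. Elements of free modules are rows, and
homomorphisms between free modules are right multiplications by
matrices. A bar denotes reduction modulo the element $\pi$ introduced
below. We write $[x,y]=xyx^{-1}y^{-1}$.

\section{The classical limit}\label{limsec}

Throughout Sections~\ref{limsec}--\ref{conssec}, $\Delta$ is a division
ring, $\O\subset\Delta$ is a subring, and $\pi\in\O$ is central in
$\Delta$. We assume that every nonzero element of $\Delta$ is uniquely
of the form $\pi^m u$ with $m\in\Z$ and $u\in\O^\times$, and that it
lies in $\O$ exactly when $m\geq0$. We write $v(\pi^mu)=m$. Then
$k:=\O/\pi\O$ is a division ring. The examples we need are a field with
a discrete valuation, and $\HH(t)$ with its $t$-adic valuation (see
Appendix~\ref{quat}).

We fix a group $G$ such that $kG$ is a domain, and set $R:=\O G$. Thus
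$R[\pi^{-1}]=\Delta G$ and $\ov R=kG$.

\subsection*{Thick ideals}
Let $J$ be a finitely generated left ideal of $kG$, with $0\neq J\neq kG$.
We call $J$ \emph{thick} if every homomorphism $J\to kG$ is right
multiplication by an element of $kG$. In that case the bidual of $J$ is
$kG$.

\begin{lemma}\label{thick}
Let $J$ be thick. Then every nonzero homomorphism $J\to kG$ is
injective, and $J$ is not projective.
\end{lemma}
\begin{proof}
The first assertion holds because $kG$ is a domain. If $J$ were
projective, the dual basis lemma would give finitely many $y_i\in J$ and
$c_i\in kG$ with $x=\sum xc_iy_i$ for all $x\in J$. Cancelling a nonzero
$x$, we would get $1=\sum c_iy_i\in J$.
\end{proof}

\begin{lemma}\label{ends}
Let $H\subseteq G$ be finitely generated and one-ended. Let $J_0$ be the
augmentation ideal of $kH$ or, if $k$ is commutative, any finitely
generated proper left ideal of finite codimension in $kH$. Then
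$J:=kG\cdot J_0$ is thick.
\end{lemma}
\begin{proof}
Set $V=kH/J_0$. Since $kG$ is free over $kH$, we have
$kG/J=kG\otimes_{kH}V\neq0$; and $J\neq0$ because $H$ is infinite. It is
enough to show that
$$
\Ext^1_{kG}(kG/J,\,kG)\,=\,\Ext^1_{kH}(V,\,kG)
$$
vanishes. In the first case this group is $H^1(H;kG)$, and in the second
it is $H^1(H;V^*\otimes_k kG)$. In both cases the coefficient module is
isomorphic to the module of finitely supported functions from $H$ to
some abelian group. So Lemma~\ref{H1} applies.
\end{proof}

\subsection*{Lattices}
By a \emph{lattice} we mean a finitely generated $R$-module $L$ with no
$\pi$-torsion and with $\bigcap_m\pi^mL=0$. The submodules $\pi^mL$
filter the $\Delta G$-module $L_\Delta:=L[\pi^{-1}]$, and each graded
piece is a copy of the $kG$-module $\ov L=L/\pi L$. We regard $\ov L$ as
the classical limit of $L_\Delta$. We call $L$ \emph{thick} if $\ov L$
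is isomorphic to a thick ideal.

\begin{proposition}\label{lat}
Let $L$ be a thick lattice, and let $L'$ be a lattice such that
$\ov{L'}$ embeds in $kG$. Then every nonzero homomorphism
$f:L_\Delta\to L'_\Delta$ is injective. If $f$ is surjective, then some
$\pi^mf$ restricts to an isomorphism $L\to L'$.
\end{proposition}
\begin{proof}
Since $L$ is finitely generated and $\bigcap\pi^mL'=0$, we can multiply
$f$ by a power of $\pi$ so that $f(L)\subseteq L'$ but
$f(L)\not\subseteq\pi L'$. Then $\ov f:\ov L\to\ov{L'}$ is nonzero, and
so it is injective by Lemma~\ref{thick}. Every nonzero element of
$L_\Delta$ is a power of $\pi$ times an element of $L\setminus\pi L$, so
$f$ is injective.

Next, suppose that $\pi y=f(x)$ with $x\in L$ and $y\in L'$. Then
$\ov f(\ov x)=0$, so $x\in\pi L$, and therefore $y\in f(L)$. Thus
$L'/f(L)$ has no $\pi$-torsion. If $f$ is surjective, every element of
$L'/f(L)$ is killed by a power of $\pi$, so $f(L)=L'$.
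\end{proof}

\begin{proposition}\label{nonfree}
Let $L$ be a thick lattice. Then every nonzero homomorphism
$L_\Delta\to\Delta G$ is injective, and none is surjective.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{lat} with $L'=R$. A surjection would give
$L\cong R$, and hence $\ov L\cong kG$, contrary to Lemma~\ref{thick}.
\end{proof}

\begin{remark*}
Proposition~\ref{lat} shows that a thick lattice is determined up to
isomorphism by $L_\Delta$. In particular, the quotient of the bidual of
$\ov L$ by $\ov L$ is an invariant of $L_\Delta$. In the situation of
Lemma~\ref{ends} this quotient is induced from $V$; for $G=H$ its
dimension is the counterpart of the invariant $n$ of \cite{BW}.
\end{remark*}

\section{Deforming a relation}\label{pairsec}

We now need thick lattices that become projective when $\pi$ is
inverted. A \emph{defect pair} consists of a row $a$ and a column $b$,
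each with $N$ entries in $R$, satisfying two conditions:\\
(D1) the product $\delta:=ab$ is a nonzero element of $\pi\O$;\\
(D2) the sequence
$kG\xrightarrow{\ \ov a\ }(kG)^N\xrightarrow{\ \ov b\ }kG$ is exact in
the middle, and the image $J$ of $\ov b$ is thick.\\
So $\ov a$ is the single relation among the generators $\ov b_i$ of $J$,
and $\delta$ measures the failure of this relation over $\O$. We set
$$
L\,:=\,R^N/Ra\ ,\qquad P\,:=\,L_\Delta\ .
$$

\begin{proposition}\label{pair}
For any defect pair, $L$ is a thick lattice, and
$P\oplus\Delta G\cong(\Delta G)^N$.
\end{proposition}
\begin{proof}
By (D2) we have $\ov L\cong J$. Since $J$ is not free, $\ov a\neq0$.
Suppose that $\pi x=ua$ with $x\in R^N$ and $u\in R$. Then
$\ov u\,\ov a=0$, so $\ov u=0$ and $x\in Ra$. Thus $L$ has no
$\pi$-torsion.

Over $\Delta G$ we have $a\cdot b\delta^{-1}=1$. Hence right
multiplication by $a$ is a split injection, which gives the stated
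isomorphism. Finally, the map
$$
x\ \mapsto\ \pi^{v(\delta)}\,(x-xb\delta^{-1}a)
$$
sends $R^N$ to itself, and its kernel is $R^N\cap\Delta G\,a=Ra$. So $L$
embeds in $R^N$, and $\bigcap\pi^mL=0$.
\end{proof}

Together with Proposition~\ref{nonfree}, this shows that $P$ is stably
free and not free. The next result lets us tell such modules apart.

\begin{proposition}\label{order}
The integer $v(\delta)$ depends only on the isomorphism class of $P$.
\end{proposition}
\begin{proof}
By Proposition~\ref{lat}, $P$ determines $L$, and hence the group
$$
\Ext^1_R(L,R)\,=\,R\Big/\sum a_iR\ .
$$
Let $m\geq0$ be the least integer such that $\pi^m$ kills this group;
that is, such that $\pi^m=au$ for some column $u$ over $R$. By (D1), $m$
exists and $m\leq v(\delta)$. We show that equality holds.

If $m=0$, then $\ov a\,\ov u=1$, so $J$ is projective, contrary to
Lemma~\ref{thick}. Suppose that $0<m<v(\delta)$. Then $\ov a\,\ov u=0$,
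so $\ov u$ defines a homomorphism $J\to kG$. Because $J$ is thick, we
have $\ov u=\ov b\,\ov c$ for some $c\in R$. The column
$$
w\,:=\,b-u\,\pi^{-m}\delta
$$
has entries in $R$, and it satisfies $aw=0$ and $\ov w=\ov b$. Hence
$u-wc=\pi u'$ for some column $u'$ over $R$, and $au'=\pi^{m-1}$. This
contradicts the choice of $m$.
\end{proof}

An automorphism of $G$ takes a defect pair to a defect pair with the
same $\delta$. So $v(\delta)$ is also unchanged when $P$ is twisted by
such an automorphism.

\section{Construction of defect pairs}\label{conssec}

Let $F$ be free on $x_1,\dots,x_n$, and let
$H=F/\langle\!\langle r\rangle\!\rangle$ be a subgroup of $G$. We write
$w_H$ for the image of $w\in F$ in $H$. The Fox derivatives of $r$
satisfy
\begin{equation}\label{fox}
\sum_i\frac{\partial r}{\partial x_i}\,(x_i-1)\,=\,r-1
\end{equation}
in $\Z F$. The row $(\partial r/\partial x_i)$ and the column $(x_i-1)$
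are the boundary maps in the cellular chain complex
\begin{equation}\label{cell}
\Z H\to(\Z H)^n\to\Z H
\end{equation}
of the universal cover of the presentation complex. This cover is simply
connected. So for any abelian group $C$, tensoring \eqref{cell} over
$\Z$ with $C$ gives a complex that is exact in the middle and has
cokernel $C$ on the right.

\subsection*{One-relator subgroups}

\begin{proposition}\label{onerel}
Suppose that $H$ is one-ended. Let $\chi:F\to1+\pi\O$ be a homomorphism
with $\chi(r)\neq1$. Then there is a defect pair with $N=n$ and
$\delta=\chi(r)-1$.
\end{proposition}
\begin{proof}
The elements of $G$ commute with $\O$, so the formula
$\theta(w)=\chi(w)\,w_H$ defines a ring homomorphism $\theta:\Z F\to R$.
Set
$$
a_i=\theta(\partial r/\partial x_i)\ ,\qquad b_i=\theta(x_i)-1\ .
$$
By \eqref{fox} we have $ab=\chi(r)-1$. Modulo $\pi$ we recover the
complex \eqref{cell} with coefficients in $k$, induced from $H$ to $G$.
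It is exact in the middle, and the image of $\ov b$ is generated by the
augmentation ideal of $kH$. This image is thick by Lemma~\ref{ends}.
\end{proof}

\subsection*{Surface subgroups}
If $\O$ is commutative and $r\in[F,F]$, there is no $\chi$ as above. For
surface groups we can use instead a matrix representation $\rho$ for
which $\rho(r)-1$ has rank one.

\begin{proposition}\label{surf}
Suppose that $\O$ is commutative, and that $H$ has generators
$x_1,y_1,\dots,x_g,y_g$ and relator $r=[x_1,y_1]\cdots[x_g,y_g]$, with
$g\geq2$. For every nonzero $\tau\in\pi\O$ there is a defect pair with
$N=4g-2$ and $\delta=\tau^2$.
\end{proposition}
\begin{proof}
Since $kG$ is free over $kH$, we may work over $\O H$ and induce to $G$
at the end. Define $\rho:F\to\GL_2(\O)$ by
$$
\rho(y_1)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\rho(x_2)=\begin{pmatrix}1+\tau&0\\0&1\end{pmatrix},\quad
\rho(y_2)=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},
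$$
the other generators going to the identity. Let
$\theta:\Z F\to M_2(\O H)$ be the ring homomorphism with
$\theta(w)=\rho(w)\,w_H$. Let $A$ be the $2\times4g$ matrix with blocks
$\theta(\partial r/\partial z)$, and $B$ the $4g\times2$ matrix with
blocks $\theta(z)-1$, where $z$ runs over the generators. By \eqref{fox},
$$
AB\,=\,\rho(r)-1\,=\,\begin{pmatrix}0&\tau^2\\0&0\end{pmatrix}.
$$
Write $A_1,A_2$ for the rows of $A$, and $B_1,B_2$ for the columns of
$B$. Then $A_1B_2=\tau^2$, and the other three products $A_iB_j$ vanish.

We have $\partial r/\partial x_1=1-x_1y_1x_1^{-1}$. So if
$\gamma\in H$ denotes the image of $x_1y_1x_1^{-1}$, the $x_1$-block of
$A$ and the $y_1$-block of $B$ are
$$
\begin{pmatrix}1&-\gamma\\-\gamma&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-1&y_1\\y_1&-1\end{pmatrix}.
$$
Thus $A_2$ has an entry $1$ and $B_1$ has an entry $-1$, in different
positions. It follows that
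$$
Q\,:=\,\{x\in(\O H)^{4g}:xB_1=0\}\,/\,\O H\cdot A_2
$$
is free of rank $4g-2$, and that its formation commutes with reduction
modulo $\pi$. The row $A_1$ defines an element $a$ of $Q$, and $B_2$
defines a homomorphism $b:Q\to\O H$. After choosing a basis of $Q$ we
may regard them as a row and a column, and $ab=\tau^2$. This is (D1).

For (D2), note that $\ov\rho(r)=1$, so that $\ov\rho$ is a
representation of $H$. The complex
\begin{equation}\label{twisted}
(kH)^2\xrightarrow{\ \ov A\ }(kH)^{4g}\xrightarrow{\ \ov B\ }(kH)^2
\end{equation}
is obtained by tensoring \eqref{cell} over $\Z H$ with $(kH)^2$, on
which $H$ acts on the right through $\ov\theta$. The map
$\xi h\mapsto\xi\,\ov\rho(h)^{-1}\otimes h$, for $\xi\in k^2$ and
$h\in H$, identifies this right module with $k^2\otimes_\Z\Z H$. Hence
\eqref{twisted} is exact in the middle. Moreover, the cokernel of
$\ov B$ has dimension $2$, and $(0,1)$ has nonzero image in it.

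The kernel of $\ov b$ on $\ov Q$ is $\ker\ov B/kH\,\ov A_2$, which is
therefore generated by $\ov a$. The image $J_0$ of $\ov b$ consists of
those $u\in kH$ for which $(0,u)$ lies in the image of $\ov B$. So $J_0$
is a finitely generated proper left ideal of codimension at most $2$.
Since $H$ is one-ended, $kG\cdot J_0$ is thick by Lemma~\ref{ends}.
\end{proof}

\section{Proofs of the main theorems}\label{proofsec}

\begin{proof}[Proof of Theorem~\ref{T3}]
The hypothesis on zero divisors makes $G$ torsion-free. In cases (a) and
(b) we first arrange that $H$ is one-ended. Replace $r$ by a shortest
element of its orbit under the automorphisms of $F$, and let $F_0$ be
generated by the letters that occur in it. By
\cite[Ch.~II, Proposition~5.13]{LS}, the group
$H_0=F_0/\langle\!\langle r\rangle\!\rangle$ is freely indecomposable,
and $H$ is the free product of $H_0$ with a free group. Since $H$ is not
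free, $H_0$ is neither trivial nor infinite cyclic. So it is one-ended,
by Stallings' theorem \cite{Sta}. We replace $H$ by $H_0$; this
preserves the condition on $r$ in (b).

In case (a), Lemma~\ref{words} supplies homomorphisms $\chi$ as in
Proposition~\ref{onerel} with $v(\chi(r)-1)$ arbitrarily large. We get a
sequence of defect pairs with the same $N$ and distinct values of
$v(\delta)$. Let $P_j$ be the corresponding modules. By
Proposition~\ref{pair} they are nonzero and satisfy
$P_j\oplus\Delta G\cong(\Delta G)^N$. The assertions about homomorphisms
and about non-isomorphism follow from Propositions~\ref{nonfree}
and~\ref{order}.

In cases (b) and (c), let $t=2$ if $K$ has characteristic zero, and
otherwise let $t\in K$ be transcendental over the prime field. Let $K_0$
be the subfield generated by $t$, with its $t$-adic valuation $v_0$. In
case (b) we may assume that $x_1$ has exponent sum $s\neq0$ in $r$. We
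take $\chi(x_1)=1+t^m$ and $\chi(x_i)=1$ for $i>1$, so that
$\delta=(1+t^m)^s-1\neq0$. In case (c) we take $\tau=t^m$. In either
case $v_0(\delta)\geq m$, so we can choose infinitely many $m$ with
distinct values of $v_0(\delta)$. Let $P_j$ be the $KG$-modules obtained
from the resulting modules over $K_0G$ by extension of scalars.

Every finitely generated subfield $K_1\supseteq K_0$ of $K$ has a
discrete valuation restricting to a positive multiple of $v_0$. The same
$\chi$ or $\tau$ gives a defect pair over its valuation ring, so
Propositions~\ref{nonfree} and~\ref{order} apply over $K_1$. Now the
$P_j$ are finitely presented. Hence a nonzero homomorphism $P_j\to KG$
with a nonzero element of its kernel would be defined over some such
$K_1$. So would a surjection $P_j\to KG$, or an isomorphism between
$P_i$ and a twist of $P_j$. This proves the same assertions over $K$.

Finally, a nonzero projective module has a nonzero homomorphism to
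$\Delta G$. Applied to $P_j$, this shows that $P_j$ is isomorphic to a
left ideal. Applied to a proper nonzero summand of $P_j$, it would give
a nonzero homomorphism that is not injective; so $P_j$ is
indecomposable. It is not free, because it does not map onto $\Delta G$.
\end{proof}

To apply Theorem~\ref{T3} we need two kinds of information. First, $kG$
is a domain for every division ring $k$ in each of the following cases:
\begin{itemize}
\item $G$ is locally indicable \cite{Hi}. This includes torsion-free
one-relator groups \cite{Br}, and limit groups, which are residually
free.
\item $G$ is a finitely generated torsion-free $3$-manifold group
\cite{FS}.
\end{itemize}
Second, the fundamental group of a finite volume orientable hyperbolic
$3$-manifold contains the group of a closed orientable surface of genus
at least $2$. This is due to Kahn and Markovic \cite{KM} for closed
manifolds, and to Cooper, Long and Reid \cite{CLR} for manifolds with
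cusps. For the other standard facts about $3$-manifolds used below we
refer to \cite{AFW}.

\begin{proof}[Proof of Theorem~\ref{T1}]
The implication (i) $\Rightarrow$ (ii) is the theorem of Cohn and Lewin,
and (ii) $\Rightarrow$ (iii) is trivial. Let $\Delta=\HH(t)$, and
suppose that $G$ is not free.

If $G$ has a nontrivial finite subgroup, let $e$ be the average of its
elements. Then $\Delta G(1-e)$ is a nonzero projective module with zero
coinvariants, so it is not free. We may therefore assume that $G$ is
torsion-free. By Theorem~\ref{T3}(a), it is enough to find a non-free
one-relator subgroup.

If $G$ is a one-relator group we take $G$ itself. If $G$ is a limit
group, it has a one-ended free factor, and this contains the group of a
closed aspherical surface by a theorem of Wilton \cite{Wi}. Let $G$ be a
$3$-manifold group. A torsion-free virtually free group is free
\cite{Sta}, so we may pass to the orientation cover. By prime
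decomposition and the loop theorem, some non-free free factor is then
the group of a compact orientable aspherical manifold with
incompressible, possibly empty, boundary. A boundary component, if there
is one, gives a surface subgroup of positive genus. If the manifold is
closed, geometrization shows that its group contains $\Z^2$ or that it
is hyperbolic, and in the second case we use \cite{KM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The algebra $K\Z^n$ is projective-free by \cite{Sw}. By \cite{Be}, a
finitely generated projective module over a coproduct of $K$-algebras is
a direct sum of modules induced from projective modules over the
factors. This gives the ``if'' statements. The converse in (i) is
Theorem~\ref{T3}(b) with $H=G$.

For (iii), write $G$ as a free product of infinite cyclic and one-ended
groups, and suppose that some one-ended factor $G_1$ is not $\Z^2$. A
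compact core of the hyperbolic manifold with group $G_1$ has
incompressible boundary. If some boundary component has genus at least
$2$, its group embeds in $G_1$. Otherwise the manifold has finite
volume, and we use \cite{KM} or \cite{CLR}. In each case
Theorem~\ref{T3}(c) applies.

For (ii), the group of a nontrivial knot contains the group of a
nontrivial torus knot or of a hyperbolic knot, namely that of the knot
itself or of one of its companions. A torus knot group
$\langle x,y\mid x^py^{-q}\rangle$ falls under Theorem~\ref{T3}(b). A
hyperbolic knot group has a subgroup as in Theorem~\ref{T3}(c), by
\cite{CLR}.
\end{proof}

\appendix
\section{Cohomology of one-ended groups}

\begin{lemma}\label{H1}
Let $H$ be a finitely generated one-ended group, and let $M$ be the
module of finitely supported functions from $H$ to an abelian group $C$.
Then $H^1(H;M)=0$.
\end{lemma}
\begin{proof}
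Let $d:H\to M$ be a derivation. The module of all functions $H\to C$ is
coinduced, so $d(h)=h\varphi-\varphi$ for some function $\varphi$. For
each element $s$ of a finite generating set, $s\varphi-\varphi$ has
finite support. Hence $\varphi$ takes equal values at the two ends of
all but finitely many edges of the Cayley graph. Deleting these edges
leaves one infinite component and finitely many finite ones. So
$\varphi$ is the sum of a constant and an element of $M$, and $d$ is
inner.
\end{proof}

\section{Words in quaternions}\label{quat}

Let $\O=\HH\otimes_\Q\Q[t]_{(t)}$. Every nonzero element of $\HH(t)$ has
the form $t^mu$ with $u\in\O\setminus t\O$. The norm of $u$ is a sum of
four squares whose value at $t=0$ is positive, so $u\in\O^\times$. Thus
$\HH(t)$ is a division ring, and we are in the setting of
Section~\ref{limsec} with $\pi=t$ and $k=\HH$.

\begin{lemma}\label{words}
Let $r\neq1$ be an element of the free group $F$ on $x_1,\dots,x_n$. For
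every $m\geq1$ there is a homomorphism $\chi:F\to1+t^m\O$ with
$\chi(r)\neq1$.
\end{lemma}
\begin{proof}
The group $\GL_2(\C)$ contains free groups of every finite rank. So the
$n$-tuples of invertible matrices on which $r$ is not the identity form
a nonempty Zariski open subset of $M_2(\C)^n$. Since
$\HH\otimes_\Q\C\cong M_2(\C)$, the set $\HH^n$ is Zariski dense there.
Choose $q_1,\dots,q_n\in\HH^\times$ with $r(q_1,\dots,q_n)\neq1$, and
set $\chi(x_i)=1+t^m(q_i-1)$. These elements and their inverses are
regular at $t=1$, and at that point $\chi(r)$ takes the value
$r(q_1,\dots,q_n)$.
\end{proof}

\end{document}
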